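\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\To}{\longrightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\unr}{{\text{\rm unr}}}
\newcommand{\tors}{{\text{\rm tors}}}
\newcommand{\triv}{{\text{\rm $\Gamma$-triv}}}
\newcommand{\Triv}{{\text{\rm triv}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rational points on twists]%
      {Rational points on twists of a curve\\ without abelian integrals}
\author{Claude}
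\date{Autonomous unpublished manuscript}

\begin{abstract}
  Stoll showed that, apart from finitely many cases, a twist of a fixed curve
  has at most $2r + c$ rational points if its Mordell-Weil rank~$r$ is
  below the genus.

  We give a short proof of his main theorem, in its local and its global form,
  with the same bound and the same range of primes.

  The proof uses no abelian integrals and no Newton polygons. Relations
  among the points are divisors of rational functions. We take the ordinary
  logarithms of these functions, reduce them to the special fiber, and
  apply Riemann-Roch.
\end{abstract}

\maketitle


\section{Introduction}

Let $C$ be a smooth projective curve of genus~$g$ over a number field~$\CK$,
with Jacobian~$J$. A $\CK$-rational divisor class~$\CD$ of degree $d > 0$
determines a map
\[ \phi : C \To J \,, \qquad P \longmapsto [dP] - \CD \,. \]
How many rational points can $\phi$ send into a subgroup of rank~$r$?
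Stoll~\cite{Stoll} found a very precise bound when $r < g$ and the curve
runs through a family of twists. Our purpose is to give a simpler proof of
his main theorem (\cite{Stoll}, Thms.~4.3 and~5.1), which is restated below as
Thms.~\ref{ThmLocal} and~\ref{ThmGlobal}.

Two of his applications show what the theorem says. In the first,
$\CD$ is the hyperelliptic class.

\begin{Theorem}[Stoll] \label{ThmHyp}
  Let $F \in \Z[x]$ be squarefree of degree $2g+1$ or $2g+2$, with $g \ge 2$,
  and let $1 \le n \le g$. Let $a$ be a squarefree integer with a prime factor
  $p > 2n+1$ that does not divide the discriminant of~$F$ as a binary form of
  degree~$2g+2$. Then $n$ rational non-Weierstrass points on
  $a\,y^2 = F(x)$ with distinct $x$-coordinates always have independent images
  in the Jacobian.
\end{Theorem}

For the second, write $C_\Triv$ for the set of geometric points with nontrivial
stabilizer in the automorphism group, and $C_\tors$ for the set of those
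with torsion image under~$\phi$. We take $\CD$ invariant under all
automorphisms. The function $f_C$ is defined in section~\ref{SectGeom}.

\begin{Theorem}[Stoll] \label{ThmAll}
  Suppose that $g \ge 2$. With finitely many exceptions, every twist $C'$
  of~$C$ of Mordell-Weil rank $r < g$ satisfies
  \begin{align*}
    \#C'(\CK) &\le f_C(r) + \#C'_\Triv(\CK)
                 + \#\bigl(C'_\Triv \setminus (C'(\CK) \cup C'_\tors)\bigr) \\
              &\le 2r + \#C_\Triv \,.
  \end{align*}
\end{Theorem}

The bounds of Silverman~\cite{Silverman93} for twists and of Dimitrov, Gao
and Habegger~\cite{DGH} for arbitrary curves need no condition on the rank,
but they are exponential in~$r$ and do not imply these statements.

Stoll's proof rests on the method of Chabauty~\cite{Chabauty} and
Coleman~\cite{Coleman}. The $p$-adic logarithm of~$J$ supplies
differentials that annihilate the subgroup. Their integrals are expanded on
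residue classes, the zeros are counted with Newton polygons, and the best
differential is selected for each class. The later treatments we know of,
such as \cite{KZB} and~\cite{KRZB}, keep these steps.
The geometric variant described in~\cite{HS} can do without
integrals, but it works with power series on the Jacobian and is aimed at
individual curves.

We use none of these steps. Instead of the subgroup generated by the points,
we look at the \emph{relations} between them. If many points lie in few residue
classes and generate a group of small rank, there are many rational functions
$u \equiv 1$ with zeros and poles only at these points. Linear combinations
of the series $\log u$ reduce to rational functions on the special fiber,
and a linear recurrence bounds their poles. This produces a large
Riemann-Roch space, which is all that is needed. The Jacobian enters only as
the abstract group of divisor classes, and the only transcendental function
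is $\log(1+x)$. The whole argument is the proof of Prop.~\ref{PropKey}.
A second, smaller saving is that one averaging formula
(Lemma~\ref{LemmaFix}) replaces the iteration of power series
in~\cite{Stoll}, Prop.~4.1, and the appeal to the structure of tame inertia.

Several ideas are taken over from~\cite{Stoll}: the function~$f_C$, the passage
to a ramified extension that undoes the twist, the observation that rational
points reduce to fixed points, and the final count. Our argument can be seen as
Serre dual to Stoll's, since he finds differentials vanishing on a
divisor and we find functions with poles bounded by it. The condition
on~$p$ comes from the same elementary inequality in both. Averaging to
linearize a finite group action is a classical device of H.~Cartan;
see~\cite{Edixhoven} for tame actions on smooth models. The Diophantine use of
$p$-adic logarithms of units goes back to Skolem~\cite{Skolem};
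see~\cite{Dogra} for a recent application to curves in tori. We do not
know of an earlier source for the proof of Prop.~\ref{PropKey}.

After some preliminaries, we state the main theorem and derive the two
applications. Sections~\ref{SectLog} and~\ref{SectProof} contain its proof.
No result of~\cite{Stoll} is used.


\section{Notation}

Curves are smooth, projective and geometrically connected, of genus $g \ge 1$.
The rank of an abelian group~$G$ is $\dim_\Q G \otimes \Q$.

Let $C$ be a curve over a field~$K$ of characteristic zero, and let $\Gamma$
be a finite Galois-stable group of automorphisms of~$C$ over~$\bar{K}$.
The $K$-rational class~$\CD$ that defines~$\phi$ is always assumed to be
$\Gamma$-invariant. A cocycle $\xi \in Z^1(K,\Gamma)$ gives a twist~$C_\xi$ and
a $\bar{K}$-isomorphism $\psi : C_\xi \to C$ with
$\xi_\sigma = \psi^\sigma \psi^{-1}$. We use $\psi$ to identify the geometric
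points of $C_\xi$ and of its Jacobian~$J_\xi$ with those of $C$ and~$J$.
Then $\phi$ and~$C_\tors$ serve for both curves, and $P \in C(\bar{K})$ lies
in~$C_\xi(K')$ if and only if
\begin{equation} \label{EqTwist}
  P^\sigma = \xi_\sigma(P) \qquad \text{for all } \sigma \in \Gal(\bar{K}/K') \,.
\end{equation}

When $K$ is a $p$-adic field, $v$ is its normalized valuation, $k$ its residue
field, $K^\unr$ its maximal unramified extension, and
$I = \Gal(\bar{K}/K^\unr)$. In this case we assume that $C$ has a smooth
projective model~$\CC$, whose special fiber over~$\bar{k}$ we call~$\bar{C}$.
Reduction of points, sets of points and functions is indicated by a bar.
The \emph{residue class} of $x \in \bar{C}(\bar{k})$ is the set of points
reducing to~$x$.


\section{Some geometry} \label{SectGeom}

For a divisor~$D$ on a curve over an algebraically closed field, $\CL(D)$ is
the space of functions with poles bounded by~$D$, and $\Omega(D)$ is the space
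of differentials with divisor $\ge D$. For $0 \le r < g$, Stoll defines
$f_C(r)$ as the largest degree of an effective geometric divisor~$D$ on~$C$
with $\dim \Omega(D) \ge g-r$. By Riemann-Roch,
\begin{equation} \label{EqF}
  f_C(r) = \max\{\deg D \mid D \ge 0,\ \dim \CL(D) \ge \deg D + 1 - r\} \,.
\end{equation}
These divisors are special, so Clifford's inequality
$\dim \CL(D) \le 1 + \frac{1}{2}\deg D$ gives $f_C(r) \le 2r$.

Now let $K$ be $p$-adic. We write $f_{C/k}$ for $f_{\bar{C}}$. Let $L$ be a
finite extension of~$K^\unr$, or the completion of one, with ring of
integers~$\CO_L$ and uniformizer~$\pi$. We need two standard facts
about $\CC$ over~$\CO_L$.

First, every automorphism $\gamma$ of~$C$ over~$L$ extends to this model,
because it is the minimal proper regular model
(\cite{SilvermanBook}, Prop.~IV.4.6). So $\gamma$ induces an
automorphism~$\bar\gamma$ of~$\bar{C}$. Since $I$ acts trivially on~$\bar{k}$,
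points or automorphisms that are conjugate under~$I$ have the same reduction.

Second, let $B_x$ be the local ring of the model at $x \in \bar{C}(\bar{k})$.
Call $z \in B_x$ a \emph{parameter} if $\bar{z}$ has a simple zero at~$x$.
Then $B_x$ is regular with maximal ideal $(\pi, z)$, and it embeds
in~$\CO_L[[z]]$. By Hensel's lemma, $z$ maps the residue class of~$x$
bijectively onto the elements of positive valuation in~$\bar{L}$. The closure of
an $L$-rational point~$P$ of the class has the local equation $z - z(P)$.

\begin{Lemma} \label{LemmaFix}
  Let $H$ be a finite group of automorphisms of~$C$ over~$\bar{K}$, of order
  prime to~$p$, that fixes a point $x \in \bar{C}(\bar{k})$. Then $H$ is cyclic
  and acts faithfully on~$\bar{C}$. If $H \neq 1$, it has exactly one fixed
  point in the residue class of~$x$.
\end{Lemma}
\begin{proof}
  Choose $L/K^\unr$ finite such that all elements of~$H$ are defined over~$L$,
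  and let $z$ be a parameter at~$x$. The character by which $H$ acts on the
  cotangent space of~$\bar{C}$ at~$x$ lifts to a character
  $\chi : H \to \CO_L^\times$. Put
  \[ w = \frac{1}{\#H} \sum_{\gamma \in H} \chi(\gamma)^{-1}\, z \circ \gamma \,. \]
  Then $\bar{w} \equiv \bar{z} \bmod \bar{z}^2$, so $w$ is a parameter, and
  $w \circ \gamma = \chi(\gamma)\,w$. Thus $\gamma$ acts on the residue class
  as multiplication by~$\chi(\gamma)$. If $\chi(\gamma) = 1$, then $\gamma$
  fixes infinitely many points, so $\gamma = 1$. Hence $\chi$ is injective,
  which gives the first two claims. If $H \neq 1$, the only fixed point
  is $w = 0$.
\end{proof}


\section{The main theorem --- local version}

Let $K$ be a $p$-adic field and $C/K$ a curve with good reduction. We assume that
\begin{equation} \label{EqTame}
  \text{the stabilizer in~$\Gamma$ of each point of~$\bar{C}(\bar{k})$ has order
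        prime to~$p$.}
\end{equation}
This holds under the hypothesis $p \nmid \#\Gamma$ of~\cite{Stoll}.
Let $\xi \in Z^1(K,\Gamma)$ be \emph{ramified}, meaning that its class is
nontrivial on~$I$. Put
\[ t(\xi) = \xi(I) \subset \Gamma \,, \qquad
   F_\xi = \{P \in C(\bar{K}) \mid \gamma(P) = P \text{ for all }
             \gamma \in t(\xi)\} \,. \]
Since $t(\xi) \neq \{1\}$, the set $F_\xi$ is finite.

\begin{Proposition} \label{PropNear}
  Suppose that $C_\xi(K^\unr)$ is nonempty. Then $t(\xi)$ is a cyclic group,
  and $C_\xi(K^\unr) \subset C(L)$ for an extension $L/K^\unr$ of
  degree~$\#t(\xi)$. The residue class of any $P \in C_\xi(K^\unr)$ contains
  exactly one point of~$F_\xi$, and this point lies in~$C(K^\unr)$.
\end{Proposition}
\begin{proof}
  Let $H \subset \Gamma$ be the stabilizer of~$\bar{P}$.
  Reducing~\eqref{EqTwist} shows that $t(\xi) \subset H$. For $\gamma \in H$
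  and $\sigma \in I$, the element $\gamma^\sigma \in \Gamma$ has the same
  reduction as~$\gamma$. So it lies in~$H$, and equals~$\gamma$ by
  Lemma~\ref{LemmaFix}. Therefore $\xi|_I$ is a homomorphism to the cyclic
  group~$H$. Let $L$ be the fixed field of its kernel; then $P \in C(L)$
  by~\eqref{EqTwist}. By the lemma again, $t(\xi)$ has a unique fixed
  point~$Q$ in the class of~$P$. For $\sigma \in I$, the point $Q^\sigma$ is
  such a fixed point too, so $Q^\sigma = Q$.
\end{proof}

\begin{Theorem} \label{ThmLocal}
  In this situation, let $0 \le r < g$ and suppose that
  \[ p > \#t(\xi)\,v(p) + f_{C/k}(r) + 1 \,. \]
  Let $K'/K$ be unramified, let $G \subset J_\xi(K')$ be a subgroup of rank~$r$,
  and let $T \subset C_\xi(K')$ be any set with $\phi(T) \subset G$. Then
  \[ \#T \le f_{C/k}(r) + \#(T \cap F_\xi)
              + \#\bigl(F_\xi \setminus (T \cup C_\tors)\bigr) \,, \]
  and $T$ is empty if $F_\xi$ is.
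\end{Theorem}

We prove this in section~\ref{SectProof}.


\section{The main theorem --- global version}

Let $C$ and $\Gamma$ now be defined over a number field~$\CK$. Write $C^\triv$
for the set of geometric points with nontrivial stabilizer in~$\Gamma$, and
$m(\Gamma)$ for the largest order of an element of~$\Gamma$ having a fixed point
on~$C$.

\begin{Theorem} \label{ThmGlobal}
  Let $\xi \in Z^1(\CK,\Gamma)$ be ramified at a place $v \mid p$ of good
  reduction for~$C$, with residue field~$k_v$ and absolute ramification
  index~$e_v$. Let $r < g$ and $\tilde{f} \ge f_{C/k_v}(r)$, and suppose that
  \[ p > m(\Gamma)\,e_v + \tilde{f} + 1 \,. \]
  If $g = 1$, suppose also that $p \nmid \#\Gamma$. Let $G \subset J_\xi(\CK)$
  be a subgroup of rank~$r$, and let $T \subset C_\xi(\CK)$ be any set with
  $\phi(T) \subset G$. Then
  \[ \#T \le \tilde{f} + \#(T \cap C^\triv)
              + \#\bigl(C^\triv \setminus (T \cup C_\tors)\bigr) \,. \]
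\end{Theorem}
\begin{proof}
  We work over $K = \CK_v$. Condition~\eqref{EqTame} is clear if
  $p \nmid \#\Gamma$. Otherwise $g \ge 2$. Let $\gamma \in \Gamma$ have
  order~$p$, and pull back the line bundle of the diagonal along
  $(1,\gamma) : \CC \to \CC \times \CC$, over a field of definition
  of~$\gamma$. As $p > m(\Gamma)$, there is no fixed point of~$\gamma$ on~$C$,
  so the pullback has degree~$0$ on~$C$, and hence on~$\bar{C}$.
  If $\bar\gamma$ were the identity, this degree would be $2 - 2g \neq 0$.
  So the degree counts the fixed points of~$\bar\gamma$, and there are none.
  This proves~\eqref{EqTame}.

  We may assume $T \neq \emptyset$. By Prop.~\ref{PropNear}, $t(\xi)$ is cyclic
  and has a fixed point, so $\#t(\xi) \le m(\Gamma)$. Now apply
  Thm.~\ref{ThmLocal} and enlarge $F_\xi$ to~$C^\triv$.
\end{proof}

In~\cite{Stoll} the conditions on $v$ and~$\tilde{f}$ are expressed by
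writing $v \notin S_C$ and $\tilde{f} = \tilde{f}_C(r)$.

\begin{Remark}
  Stoll derives his Thm.~5.1 from a local theorem in which $p \nmid \#\Gamma$
  is a standing assumption, but he does not repeat the assumption in the global
  statement. We have just seen that it is not needed for $g \ge 2$. For $g = 1$
  it cannot be dropped. The cubic $X^3 + 2Y^3 + 4Z^3 + 2XYZ = 0$ over~$\Q$ has
  good reduction at~$3$, and $\Gamma = \mu_3$ acts freely on it by
  $(X : \zeta Y : \zeta^2 Z)$. Its twist $X^3 + Y^3 + Z^3 + XYZ = 0$ comes
  from $\sqrt[3]{2}$, so the cocycle is ramified at~$3$. The twist has the flex
  $(0:1:-1)$, which maps to~$0$ if $\CD$ is the class of a line.
  With $p = 3$, $G = 0$ and $\tilde{f} = 0$, all other hypotheses hold, and the
  bound would be~$0$.
\end{Remark}

To obtain Thm.~\ref{ThmHyp}, let $\Gamma$ be generated by the hyperelliptic
involution, so that $C^\triv \subset C_\tors$. Let $T$ consist of the $n$ points
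and their opposites, and let $G$ be generated by~$\phi(T)$. If $G$ had rank
$r < n$, then $p > 2r + 3$, and Thm.~\ref{ThmGlobal} with $\tilde{f} = 2r$
would give $2n \le 2r$.

For Thm.~\ref{ThmAll}, let $\Gamma$ be the full automorphism group. By the
Hermite-Minkowski theorem, only finitely many classes in $H^1(\CK,\Gamma)$ are
unramified outside a given finite set of places. So it suffices to check
that $f_{C/k_v}(r) \le f_C(r)$ for almost all~$v$. Put $n = f_C(r) + 1$ and take
a smooth projective model~$\CC$ over a ring of $S$-integers. The tuples in~$\CC^n$
whose sum~$D$ has $\dim \Omega(D) \ge g-r$ form a closed set, by semicontinuity.
This set misses the generic fiber, so by properness it lies over finitely many
places. At the other places no effective divisor of degree~$n$ satisfies the
inequality, and hence none of larger degree does.


\section{Logarithms of rational functions} \label{SectLog}

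Twists play no role in this section. Let $C$ be a curve with good reduction
over a $p$-adic field~$K$, and let $L$ be the completion of a finite extension
of~$K^\unr$. We write $v_L$ for its normalized valuation and $e = v_L(p)$.

\begin{Proposition} \label{PropKey}
  Let $X \subset C(L)$ be a finite set such that the classes $[P - P']$, for
  $P, P' \in X$, generate a group of rank at most~$r$. Let $X_x$ be the set of
  points of~$X$ that reduce to~$x$, and put
  \[ D = \sum_{x \in \bar{X}} (\#X_x - 1)\,x \,. \]
  If $p \ge e + \#X_x$ for all $x \in \bar{X}$, then
  $\dim \CL(D) \ge \deg D + 1 - r$ on~$\bar{C}$.
\end{Proposition}
\begin{proof}
  \emph{Relations.} The divisors $P - P'$ with $P, P' \in X$ and
  $\bar{P} = \bar{P}'$ generate a free abelian group of rank~$\deg D$.
  It contains $N \ge \deg D - r$ independent principal divisors
  $\dv u_1, \dots, \dv u_N$, with $u_i \in L(C)^\times$.

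  Let $u$ be one of the~$u_i$, with divisor $\sum m_P P$. Scale it so that it has
  neither a zero nor a pole along the special fiber. Let $x$ be any point
  of~$\bar{C}(\bar{k})$ and $z$ a parameter at~$x$. Since
  $\sum_{P \in X_x} m_P = 0$, we have
  \begin{equation} \label{EqFactor}
    u = \varepsilon \prod_{P \in X_x} \bigl(z - z(P)\bigr)^{m_P}
      = \varepsilon \prod_{P \in X_x} \Bigl(1 - \frac{z(P)}{z}\Bigr)^{m_P}
    \quad\text{with } \varepsilon \in B_x^\times \,.
  \end{equation}
  The last product reduces to~$1$, so $\bar{u} = \bar\varepsilon$ has no zero or
  pole at~$x$. As $x$ is arbitrary, $\bar{u}$ is constant, and we rescale so that
  $\bar{u} = 1$. Then $\varepsilon \in 1 + \pi B_x$ for every~$x$.

  \smallskip
  \emph{Logarithms.} Let $R$ be the completed local ring of the model at the
  generic point of~$\bar{C}$, so that $R/\pi R = \bar{k}(\bar{C})$.
  As $u_i \in 1 + \pi R$, the usual series for $\log u_i$ converges
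  in~$R[1/\pi]$. Let $V$ be the space of all elements
  \[ h = c_0 + c_1 \log u_1 + \dots + c_N \log u_N \,, \qquad c_i \in L \,. \]

  These can be expanded at~$x$. Indeed, let $A$ be the $\pi$-adic completion of
  $\CO_L[[z]][1/z]$. It consists of the series $\sum_{j \in \Z} a_j z^j$ with
  $a_j \in \CO_L$ and $a_j \to 0$ as $j \to -\infty$, and
  $A/\pi A = \bar{k}((z))$. Elements of $B_x \setminus \pi B_x$ are units in~$A$.
  So $B_x \subset A$ extends to a continuous homomorphism $R \to A$, which
  modulo~$\pi$ is Laurent expansion at~$x$.

  Take logarithms in~\eqref{EqFactor}, noting that $\log \varepsilon$ involves
  no negative powers of~$z$. If $\sum_{i \ge 1} c_i \dv u_i = \sum b_P P$,
  we find that the polar part of~$h$ at~$x$ is
  \begin{equation} \label{EqPolar}
    -\sum_{j \ge 1} \frac{s_j}{j}\, z^{-j} \,, \qquad\text{where}\quad
    s_j = \sum_{P \in X_x} b_P\, z(P)^j \,.
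  \end{equation}
  Note also that $s_0 = \sum_{P \in X_x} b_P = 0$.

  If $h = 0$, then all $s_j$ vanish, at every~$x$. By Vandermonde, so do
  all~$b_P$, and hence all~$c_i$. Thus $\dim_L V = N+1$. Since $L$ is complete,
  $V \cap R$ is a lattice in~$V$. Its image in~$\bar{k}(\bar{C})$ is
  $(V \cap R)/\pi(V \cap R)$, of dimension~$N+1$. It remains to show that this
  image lies in~$\CL(D)$.

  \smallskip
  \emph{Poles.} Let $h \in V \cap R$, fix~$x$, and put $n = \#X_x$. If $n = 0$,
  then $\bar{h}$ is regular at~$x$ by~\eqref{EqPolar}. Let $n \ge 1$ and write
  \[ \prod_{P \in X_x} \bigl(z - z(P)\bigr) = z^n + q_1 z^{n-1} + \dots + q_n \,,
     \qquad v_L(q_i) \ge i \,. \]
  We claim that $v_L(s_j) \ge j - n + 1$ for all $j \ge 0$. For $j < n$ this
  holds because $s_0 = 0$ and the coefficients in~\eqref{EqPolar} are integral.
  For $j \ge n$ it follows by induction from
  \[ s_j + q_1 s_{j-1} + \dots + q_n s_{j-n} = 0 \,. \]
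  On the other hand, $v_L(j) \le j - n$ for all $j \ge n$. This is clear if
  $p \nmid j$, and if $v_L(j) = ae$ with $a \ge 1$, then
  $j \ge p^a \ge ap \ge ae + n$. So $v_L(s_j/j) \ge 1$ for $j \ge n$, and
  $\bar{h}$ has a pole of order at most $n-1$ at~$x$.
\end{proof}

\begin{Theorem} \label{ThmCount}
  Let $X \subset C(L)$ be a set whose differences generate a group of rank at
  most $r < g$ in the Jacobian. If $p > e + f_{C/k}(r) + 1$, then
  \[ \#X \le \#\bar{X} + f_{C/k}(r) \,. \]
\end{Theorem}
\begin{proof}
  Suppose not; then $\bar{X}$ is finite. Keep one point of~$X$ above each point
  of~$\bar{X}$, and exactly $f_{C/k}(r) + 1$ further points. No residue class
  contains more than $f_{C/k}(r) + 2 \le p - e$ of these, so Prop.~\ref{PropKey}
  applies. It gives an effective divisor~$D$ of degree $f_{C/k}(r) + 1$ with
  $\dim \CL(D) \ge \deg D + 1 - r$, contrary to~\eqref{EqF}.
\end{proof}

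This recovers the second bound in~\cite{Stoll}, Thm.~6.6. That theorem also
has a version for small~$p$ with an error term, which the main theorem does not
need and which we do not reprove.


\section{Proof of the main theorem} \label{SectProof}

We prove Thm.~\ref{ThmLocal}, and may assume that $T$ is nonempty.
Let $F$ be the set of points of~$F_\xi$ that reduce into~$\bar{T}$.
By Prop.~\ref{PropNear}, reduction is a bijection $F \to \bar{T}$; in particular
$F_\xi$ is nonempty. By the same proposition, $T \cup F \subset C(L)$, where
$L$ is the completion of an extension of~$K^\unr$ of degree~$\#t(\xi)$.
For this field, $e = \#t(\xi)\,v(p)$.

Put $Z = (F \cap C_\tors) \setminus T$ and $X = T \cup Z$, so that
$\bar{X} = \bar{T}$. For $P, P' \in X$, the class
$d\,[P - P'] = \phi(P) - \phi(P')$ lies in~$G$ up to torsion. So the differences
of points of~$X$ generate a group of rank at most~$r$, and
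Thm.~\ref{ThmCount} gives $\#T + \#Z \le \#F + f_{C/k}(r)$. That is,
\[ \#T \le f_{C/k}(r) + \#(F \setminus Z)
       = f_{C/k}(r) + \#(T \cap F)
          + \#\bigl(F \setminus (T \cup C_\tors)\bigr) \,. \]
Since $F \subset F_\xi$, the theorem follows. \qed


\end{document}
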